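\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The ``good'' Boussinesq equation on the half-line]{A short proof of well-posedness and nonlinear smoothing for the ``good'' Boussinesq equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compaan and Tzirakis proved that the ``good'' Boussinesq equation on the half-line is locally well-posed in $H^s$ for $-\frac14<s<\frac52$, $s\neq\frac12,\frac32$, and that the nonlinear part of the solution gains up to half a derivative. We give a short, self-contained proof of their theorem. Their three bilinear estimates are replaced by one, whose proof uses neither the resonance relation nor a division into sign cases. Uniqueness follows from the linear energy identity. One further inequality extends the theorem to $s>-\frac12$.
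\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the ``good'' Boussinesq equation with Dirichlet and Neumann data,
\begin{equation}\label{eq:B}
\begin{cases}
u_{tt}-u_{xx}+u_{xxxx}+(u^2)_{xx}=0,\qquad x>0,\ t>0,\\
u(0,t)=h_1(t),\qquad u_x(0,t)=h_2(t),\\
u(x,0)=f(x),\qquad u_t(x,0)=g_x(x).
\end{cases}
\end{equation}
By \emph{$H^s$ data} we mean
\[
(f,g,h_1,h_2)\in H^s(\R^+)\times H^{s-1}(\R^+)\times H^{\frac{2s+1}4}(\R^+)\times H^{\frac{2s-1}4}(\R^+),
\]
subject to $h_1(0)=f(0)$ if $s>\frac12$, and also to $h_2(0)=f'(0)$ if $s>\frac32$.

On the whole line, local well-posedness is due to Bona and Sachs \cite{BS} for smooth data, to Linares \cite{L} for $s=0$, and to Farah \cite{F} for $s>-\frac14$. Kishimoto and Tsugawa \cite{KT} reached $s>-\frac12$ by passing to a quadratic Schr\"odinger equation and modifying the $X^{s,b}$ norms of Bourgain \cite{B1}. Kishimoto \cite{K} obtained the endpoint $s=-\frac12$ and proved ill-posedness below it. On the half-line, after work of Xue \cite{X1,X2} and of Himonas and Mantzavinos \cite{HM}, negative indices were reached by Compaan and Tzirakis \cite{CT}. They extend $f$ and $g$ to the line and solve an integral equation $\Phi(u)=u$, which we recall in \eqref{eq:Phi}.

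\begin{definition}\label{def}
Problem \eqref{eq:B} is locally well-posed in $H^s(\R^+)$ if the following holds for some $b<\frac12$. For all $H^s$ data, and for a time $T>0$ determined by their norms, $\Phi$ has a fixed point in
\[
X^{s,b}\cap C^0_tH^s_x\cap C^0_xH_t^{\frac{2s+1}4}
\]
which depends continuously on the data, and any two fixed points in this space agree on $\R^+\times(0,T)$.
\end{definition}

Let $W_0^t(f,g,h_1,h_2)$ denote the solution of the linear problem with the same data.

\begin{theorem}[Compaan--Tzirakis]\label{main}
Let $-\frac14<s<\frac52$ and $s\ne\frac12,\frac32$. Then \eqref{eq:B} is locally well-posed in $H^s(\R^+)$, and on the interval of existence
\[
u-W_0^t(f,g,h_1,h_2)\in C^0_tH^{s+a}_x\qquad\text{whenever } a<\min\{\tfrac12,\ s+\tfrac12,\ \tfrac52-s\}.
\]
The solution on $\R^+\times(0,T)$ does not depend on how $f$ and $g$ are extended.
\end{theorem}

As in \cite{CT}, the fixed point is also unique as a function on the whole plane within the ball on which $\Phi$ contracts. On $\R^+\times(0,T)$ we prove more than Definition~\ref{def} asks: uniqueness holds among all distributional solutions in the space $Y^s$ of Section~\ref{notation}, whatever their size and whether or not they are fixed points.

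To our knowledge, the proof in \cite{CT} is the only one available. Its range is recorded as the best known in \cite{LCYZ}, and the recent paper \cite{AM} on Robin data assumes $s\ge0$. The proof rests on three bilinear estimates, each with its own case analysis. One is the usual $X^{s,b}$ estimate, and the other two control correction terms in the boundary trace of the Duhamel integral. Uniqueness is deduced from the theorem of \cite{HM} by an iterated approximation. We keep the map $\Phi$ and replace this analysis by four observations.

\begin{enumerate}
\item If three frequencies add up to zero, the smallest is at most half the largest in absolute value. These two waves have different speeds whichever way they travel. This alone proves the $X^{s,b}$ bilinear estimate, with the full gain of derivatives.
\item After conjugation by $e^t$, the forward Duhamel operator is a Fourier multiplier. Because the equation is of second order in time, its symbol has an extra factor $\xi^2/(\lb\tau\rb+\xi^2)$, which is lost if the two characteristics are treated separately. With this factor, no correction term appears at regularities between $\frac12$ and $\frac52$.
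\item Below $\frac12$ one correction term remains. It has the explicit kernel $e^{-\lb\tau\rb^{1/2}|x|}$ and is controlled by $\|u^2\|_{L^\infty_xL^1_t}=\|u\|_{L^\infty_xL^2_t}^2$, so it needs no bilinear Fourier analysis.
\item By the linear energy identity, the solution on $x>0$ depends only on the forcing on $x>0$. The estimate used for the contraction then gives uniqueness as well.
\end{enumerate}

The factor in (2) also lowers the regularity threshold. It is suggested in \cite{CT} that \eqref{eq:B} should be well-posed down to $H^{-1/2}$. A short supplement, not needed for Theorem~\ref{main}, confirms this apart from the endpoint, with no change of function space.

\begin{theorem}\label{low}
The conclusions of Theorem~\ref{main} also hold for $-\frac12<s\le-\frac14$.
\end{theorem}

The framework is not ours. The map $\Phi$, the formula for the boundary operator, and the treatment of its oscillatory part as a free wave come from \cite{CT}, which builds on \cite{BSZ,ET}. The use of $b<\frac12$ on the half-line goes back to \cite{CK}. The gain of half a derivative for transversal waves is the bilinear refinement of \cite{B2,OT}, and we prove it by the Cauchy--Schwarz method of \cite{KPV,T1}. Exponential weights in time are classical for boundary value problems \cite{Kr}, and keeping both factors of a second order symbol is customary for wave equations \cite{KS}. The only results we use without proof are the two textbook facts (F1) and (F2) below.

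Section~\ref{notation} fixes notation and Section~\ref{notion} defines $\Phi$. The estimates are stated in Section~\ref{estimates}. We deduce existence and smoothing in Section~\ref{local} and uniqueness in Section~\ref{uniqueness}. Section~\ref{proofs} proves the estimates and Theorem~\ref{low}. The Appendix shows that the boundary operator is causal and bounds two elementary integrals.

\section{Notation \& Function Spaces}\label{notation}

We write $\wh u(\xi,\tau)=\iint e^{-i(x\xi+t\tau)}u\,dx\,dt$, and $\cF_t$ for the transform in time alone. Let $\lb\xi\rb=(1+\xi^2)^{1/2}$ and $D=-i\partial_x$. The linear operator and its dispersion relation are
\[
P=\partial_t^2-\partial_x^2+\partial_x^4,\qquad \phi(\xi)=\xi\lb\xi\rb .
\]
The function $\phi$ is an odd diffeomorphism of $\R$, with $\phi'\approx\lb\xi\rb$ and $0\le|\phi|-\xi^2\le\frac12$. Three weights occur throughout:
\[
M=\lb|\tau|-\xi^2\rb\approx\lb|\tau|-|\phi(\xi)|\rb,\qquad \kappa=\lb\tau\rb^{1/2},\qquad \Lambda=(\kappa^2+\xi^2)^{1/2}.
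\]
By the triangle inequality,
\begin{equation}\label{eq:weights}
\max\{\kappa^2,\lb\xi\rb^2\}\le\Lambda^2\le M+2\min\{\kappa^2,\xi^2\}.
\end{equation}

For every real $r$, the space $H^r(\R^+)$ consists of the restrictions to $(0,\infty)$ of elements of $H^r(\R)$, with the quotient norm. Put
\[
\cH^s=H^{\frac{2s+1}4}(\R)\times H^{\frac{2s-1}4}(\R),\qquad \Gamma u=\bigl(u(0,\cdot),u_x(0,\cdot)\bigr),
\]
and define $\cH^s(\R^+)$ in the same way. The restricted norm is $\|u\|_{X^{s,b}}=\|\lb\xi\rb^sM^b\,\wh u\|_{L^2}$. We collect all the required properties of a solution in the space
\[
Y^s=\bigl\{u\in X^{s,\frac12}\cap C^0_tH^s_x:\ (u,u_x)\in C^0_x\cH^s_t\bigr\},
\]
normed by the sum of the three norms. Here $C^0$ means bounded and continuous on $\R$. Multiplication by a fixed $C_c^\infty$ function of $t$ is bounded on $\cH^s$, $X^{s,b}$ and $Y^s$.

Let $\chi$ be the indicator function of $\{t\ge0\}$. Fix $\eta\in C^\infty$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, and let $\eta_T(t)=\eta(t/T)$. We use the following facts; see \cite[Chapter 1, \S11]{LM} and \cite[Lemma 2.11]{T2}.
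\begin{itemize}
\item[(F1)] Extension by zero, $k\mapsto\chi k$, is bounded from $H^r(\R^+)$ to $H^r(\R)$ if $|r|<\frac12$. If $\frac12<r<\frac32$, it is bounded on the subspace $\{k(0)=0\}$.
\item[(F2)] If $-\frac12<r'\le r<\frac12$ and $0<T\le1$, then $\|\eta_Tk\|_{H^{r'}(\R)}\lesssim T^{r-r'}\|k\|_{H^r(\R)}$.
\end{itemize}
For $0\le b'\le b<\frac12$ and time intervals $I$ of length at most $1$, they imply that $\chi$ is bounded on $X^{s,b}$ and that
\begin{equation}\label{eq:cut}
\|\eta_Tu\|_{X^{s,b'}}\lesssim T^{b-b'}\|u\|_{X^{s,b}},\qquad \|1_Iu\|_{X^{s,b'}}\lesssim|I|^{b-b'}\|u\|_{X^{s,b}}.
\end{equation}
To see this, split $\wh u$ according to the sign of $\tau$ and apply (F1) and (F2) at each fixed $\xi$, using $M=\min_\pm\lb\tau\pm\xi^2\rb$.

\section{Notion of Solution}\label{notion}

Let $f^e\in H^s(\R)$ and $g^e\in H^{s-1}(\R)$ extend $f$ and $g$, and put $h=(h_1,h_2)$. The free solution on the line and the Duhamel operator are
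\[
W=\frac12\sum_\pm e^{\pm it\phi(D)}\bigl(f^e\pm\lb D\rb^{-1}g^e\bigr),\qquad
\cD F=-\int_0^t\frac{\sin((t-t')\phi(D))}{\phi(D)}F_{xx}(t')\,dt'.
\]
Thus $P\cD F=-F_{xx}$ and $\chi\cD F=\cD(\chi F)$. Our forcing terms will lie in $L^\infty_xL^1_t$, so the integral converges in $\mathcal S'(\R_x)$. Since $\int_0^\infty e^{-\lambda t}\phi^{-1}\sin(t\phi)\,dt=(\lambda^2+\phi^2)^{-1}$ for $\lambda=1+i\tau$, we have
\begin{equation}\label{eq:mult}
\cD(\chi F)=e^t\,\cR(e^{-t}\chi F),\qquad\text{where}\quad \wh{\cR G}=m\wh G,\quad m=\frac{\xi^2}{(1+i\tau)^2+\phi(\xi)^2}.
\end{equation}
The multiplier $\cR$ is continuous on $\mathcal S'(\R^2)$.

Next, fix a smooth $\rho$ supported in $[-1,\infty)$ and equal to $1$ on $[0,\infty)$. Then $\psi(y)=e^{-y}\rho(y)$ is a Schwartz function. Write $\omega=\phi^{-1}(\tau)$, so that $\lb\omega\rb\approx\kappa$. For $k=(k_1,k_2)\in\cH^s$, the boundary operator $S$ is defined by
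\begin{equation}\label{eq:S}
\begin{gathered}
\cF_t(Sk)(x,\tau)=A(\tau)e^{-i\omega x}+B(\tau)\psi(\lb\omega\rb x),\\
A=\frac{\lb\omega\rb\wh k_1+\wh k_2}{\lb\omega\rb-i\omega},\qquad B=-\frac{i\omega\wh k_1+\wh k_2}{\lb\omega\rb-i\omega}.
\end{gathered}
\end{equation}
Direct substitution shows that $\Gamma Sk=k$, and that $PSk=0$ for $x>0$. After the change of variable $\tau=\phi(\omega)$, the function $S(\chi h)$ is the one denoted by $W_0^t(0,0,h_1,h_2)$ in \cite{CT}.

Let $0<T\le\frac12$, so that $\eta_T=\eta_T\eta$. The map of \cite{CT}, with the Duhamel term given the sign required by \eqref{eq:B}, is
\begin{equation}\label{eq:Phi}
\Phi(u)=L+K(\eta_Tu^2),
\end{equation}
where
\[
L=\eta_T\bigl[W+S\bigl(\chi(h-\eta_T\Gamma W)\bigr)\bigr],\qquad
KF=\eta_T\bigl[\cD F-S\bigl(\eta_T\Gamma\cD(\chi F)\bigr)\bigr].
\]
The bracket in the definition of $L$ is $W_0^t(f,g,h_1,h_2)$.

We also need a notion of solution that does not refer to extensions. Let $\Omega_T=\{x>0,\ t<T\}$. We say that $u\in Y^s$ is a \emph{solution on $(0,T)$ with forcing $F$} if, in the sense of distributions,
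\begin{equation}\label{eq:weak}
P(\chi u)+(\chi F)_{xx}=\delta'(t)f+\delta(t)g_x\ \text{ in }\Omega_T,\qquad \Gamma u=h\ \text{ on }(0,T).
\end{equation}
A solution of \eqref{eq:B} is a solution with forcing $F=u^2$.

\section{A Priori Estimates}\label{estimates}

\subsection{Linear Estimates}
The first lemma is a trace theorem which contains Kato smoothing. We write $r_+=\max\{r,0\}$.

\begin{lemma}\label{trace}
Let $s\ge-\frac12$, $\beta>\frac12$, and let $b\ge0$ satisfy $s+2b>\frac12$. Then
\begin{align}
\|w\|_{C^0_xH_t^{\frac{2s+1}4}}&\lesssim\bigl\|(\Lambda/\lb\xi\rb)^{(s-\frac12)_+}\lb\xi\rb^sM^\beta\,\wh w\bigr\|_{L^2},\label{eq:trace}\\
\|w\|_{C^0_xL^2_t}&\lesssim\|w\|_{X^{s,b}},\label{eq:embed}\\
\|\eta\, e^{\pm it\phi(D)}w_0\|_{Y^s}&\lesssim\|w_0\|_{H^s}.\label{eq:free}
\end{align}
\end{lemma}

By \eqref{eq:embed}, the products below are pointwise products of functions, even for $s<0$.

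\begin{lemma}\label{bdry}
Let $s>-\frac12$. Then $\|\eta Sk\|_{Y^s}\lesssim\|k\|_{\cH^s}$. If $k$ vanishes for $t<0$, then $Sk$ vanishes on $\{x>0,\ t<0\}$.
\end{lemma}

\begin{lemma}\label{duhamel}
Let $-\frac12\le\sigma\le\frac52$ and $0<b<\frac12$. For Schwartz functions $G$,
\[
\|\cR G\|_{Y^\sigma}\lesssim\|G\|_{X^{\sigma,-b}}+\|G\|_{L^\infty_xL^1_t}.
\]
\end{lemma}

\subsection{Nonlinear Estimates}

\begin{lemma}\label{bilinear}
Let $\frac14<b<\frac12$ and $0\le\sigma\le\min\{s,2s\}+4b-\frac32$. For Schwartz functions $u$ and $v$,
\[
\|uv\|_{X^{\sigma,-b}}\lesssim\|u\|_{X^{s,b}}\|v\|_{X^{s,b}}.
\]
\end{lemma}

Lemmas~\ref{duhamel} and~\ref{bilinear} enter the local theory only through the following consequence.

\begin{proposition}\label{key}
Let $s>-\frac14$, $\sigma<\frac12+\min\{s,2s\}$ and $\sigma\le\frac52$. There is $b_0=b_0(s,\sigma)\in(\frac14,\frac12)$ with the following property. If $u,v\in X^{s,b_0}$ and $u$ is supported in $|t|\le1$, then $uv\in L^\infty_xL^1_t$ and
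\[
\|\eta\cD(\chi uv)\|_{Y^\sigma}+\|\eta\cD(uv)\|_{Y^\sigma}\lesssim\|u\|_{X^{s,b_0}}\|v\|_{X^{s,b_0}}.
\]
\end{proposition}

\begin{proof}
Since $s>-\frac14$, we may increase $\sigma$ and assume that $\sigma\ge0$. Take $b_0$ so close to $\frac12$ that Lemma~\ref{bilinear} and \eqref{eq:embed} apply. By \eqref{eq:embed}, the product is bounded from $X^{s,b_0}\times X^{s,b_0}$ to $L^\infty_xL^1_t$. Lemmas~\ref{duhamel} and~\ref{bilinear} therefore give
\begin{equation}\label{eq:Ruv}
\|\cR(uv)\|_{Y^\sigma}\lesssim\|u\|_{X^{s,b_0}}\|v\|_{X^{s,b_0}}
\end{equation}
for Schwartz functions, and by density for all $u,v\in X^{s,b_0}$. If $u$ is supported in $|t|\le1$, then $\eta\cD(\chi uv)=\eta e^t\,\cR\bigl((\chi\eta e^{-t}u)\,v\bigr)$ by \eqref{eq:mult}. Multiplication by $\chi\eta e^{-t}$ is bounded on $X^{s,b_0}$, so \eqref{eq:Ruv} controls this term. The reflection $t\mapsto-t$ commutes with $\cD$ and preserves all the norms, so $\eta\cD((1-\chi)uv)$ obeys the same bound.
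\end{proof}

\section{Local Theory: Proof of Theorem \ref{main}}\label{local}

Suppose that $\|f^e\|_{H^s}+\|g^e\|_{H^{s-1}}+\|h\|_{\cH^s(\R^+)}\le R$. By \eqref{eq:free}, $\|\eta W\|_{Y^s}\lesssim R$. The compatibility conditions say that each component of $h-\eta_T\Gamma W$ whose Sobolev index exceeds $\frac12$ vanishes at $t=0$. Neither index equals $\frac12$, so (F1) applies to this pair. Lemma~\ref{bdry} and Proposition~\ref{key} now give
\begin{equation}\label{eq:fixedT}
\|L\|_{Y^s}\le C_TR,\qquad \|K(uv)\|_{Y^\sigma}\le C_T\|u\|_{X^{r,b_0(r,\sigma)}}\|v\|_{X^{r,b_0(r,\sigma)}}
\end{equation}
for every pair $(r,\sigma)$ admitted in Proposition~\ref{key}, and for $u$ supported in $|t|\le1$.

These constants may grow as $T\to0$, so we run the contraction at the level $s_0=\min\{s,0\}$. Let $b_0=b_0(s_0,s_0)$, fix $b\in(b_0,\frac12)$, and write $X=X^{s_0,b}$ and $\theta=b-b_0$. Both indices of $\cH^{s_0}$ lie in $(-\frac12,\frac12)$. By (F2) and \eqref{eq:cut}, multiplication by $\eta_T$ is bounded on $\cH^{s_0}$ and on $X$, uniformly in $T$. The same reasoning therefore gives
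\begin{equation}\label{eq:uniform}
\|L\|_X\le CR,\qquad \|K(uv)\|_X\le C\|u\|_{X^{s_0,b_0}}\|v\|_{X^{s_0,b_0}},
\end{equation}
with $C$ independent of $T$.

\emph{Existence.} By \eqref{eq:uniform} and \eqref{eq:cut}, after enlarging $C$,
\[
\|K(\eta_Tuv)\|_X\le CT^\theta\|u\|_X\|v\|_X.
\]
If $8C^2RT^\theta\le1$, then $\Phi$ maps the ball $\|u\|_X\le2CR$ to itself and has Lipschitz constant at most $\frac12$ there. So it has exactly one fixed point in this ball. From now on $T$ is fixed.

\emph{Regularity and smoothing.} Let $u\in X$ be any fixed point of $\Phi$. By \eqref{eq:fixedT}, $u\in Y^{s_0}$. If $u\in Y^r$ with $0\le r<s$, then \eqref{eq:fixedT} with $\sigma=\min\{r+\frac14,s\}$ shows that $u\in Y^\sigma$. After at most ten steps we have $u\in Y^s$, with a bound depending only on $T$, $R$ and $\|u\|_X$. In particular $u$ lies in the space of Definition~\ref{def}. The hypothesis on $a$ makes the pair $(s,s+a)$ admissible, so one more application of \eqref{eq:fixedT} gives
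\[
u-L=K(\eta_Tu^2)\in Y^{s+a}\subset C^0_tH_x^{s+a}.
\]
This is the smoothing statement, since $L=W_0^t(f,g,h_1,h_2)$ for $0\le t\le T$.

\emph{Continuous dependence.} Choose the extensions by bounded linear operators. Let $u$ and $\wt u$ be the fixed points constructed from two sets of data of size at most $R$. Then
\[
u-\wt u=L-\wt L+K\bigl(\eta_T(u-\wt u)(u+\wt u)\bigr).
\]
The contraction bound gives $\|u-\wt u\|_X\le2\|L-\wt L\|_X$. The same finitely many applications of \eqref{eq:fixedT} then give $\|u-\wt u\|_{Y^s}\le C_{T,R}\|L-\wt L\|_{Y^s}$. Since $L$ is linear and bounded in the data, the solution map is Lipschitz.

The remaining assertions of Theorem~\ref{main} are proved in the next section.

\section{Uniqueness of Solutions}\label{uniqueness}

By the second part of Lemma~\ref{bdry}, in $\Omega_T$ we have
\[
\chi L=W\chi+S\bigl(\chi(h-\eta_T\Gamma W)\bigr),\qquad \chi KF=\cD(\chi F)-S\bigl(\eta_T\Gamma\cD(\chi F)\bigr).
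\]
Recall that $\Gamma Sk=k$ and that $PSk=0$ for $x>0$. It follows that $L$ satisfies \eqref{eq:weak} with zero forcing, and that $KF$ satisfies it with zero data and forcing $F$, for each product $F$ as in Proposition~\ref{key}. Hence every fixed point of $\Phi$ in $X$, for any choice of extensions, is a solution of \eqref{eq:B} in $Y^s$. We show that any two such solutions agree on $\R^+\times(0,T)$. This gives both uniqueness and independence of the extensions.

\begin{lemma}\label{linuniq}
Let $-\frac12<r\le0$, and let $w\in Y^r$ be a solution on $(0,T)$ with zero data and zero forcing. Then $w=0$ on $\R^+\times(0,T)$.
\end{lemma}

\begin{proof}
Let $z$ be the convolution in time of $\chi w$ with a function in $C_c^\infty(0,\infty)$. Then $z$ is smooth in $t$ with values in $H^r_x$, it vanishes for $t\le0$, and $Pz=0$ in $\Omega_T$. By (F1), $\chi(w,w_x)\in C^0_x\cH^r$, and $\chi\Gamma w=0$ for $t<T$. So $z$ and $z_x$ are continuous, and they vanish at $x=0$ for $t<T$.

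In $\Omega_T$ we have $(1-\partial_x^2)^2z=z-z_{xx}-z_{tt}$, and the right side is smooth in $t$ with values in $H^{r-2}(\R^+)$. Extend it to the line and apply $(1-\partial_x^2)^{-2}$. On $\R^+$ the result differs from $z$ by a combination of $e^{-x}$ and $xe^{-x}$ with coefficients smooth in $t$. Thus $z$ is smooth in $t<T$ with values in $H^{r+2}(\R^+)$ and, by iteration, in $H^4(\R^+)$. We may therefore integrate by parts:
\[
\frac d{dt}\int_0^\infty\bigl(|z_t|^2+|z_x|^2+|z_{xx}|^2\bigr)\,dx=2\Re\int_0^\infty Pz\;\overline{z_t}\,dx=0.
\]
The boundary terms vanish because $z_t=z_{xt}=0$ at $x=0$. Hence $z=0$ in $\Omega_T$. Letting the mollifier tend to $\delta$ proves the lemma.
\end{proof}

Now let $u,\wt u\in Y^s\subset X$ solve \eqref{eq:B} on $(0,T)$ with the same data, and put $d=u-\wt u$. Suppose that $d=0$ on $\R^+\times(0,t_0)$ for some $t_0\in[0,T)$; this is vacuous for $t_0=0$. Let $I=(t_0,t_1)$ with $t_1\le T$, and set
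\[
\mu=\inf\{\|z\|_X:\ z=d\text{ on }\R^+\times I\}\le\|d\|_X.
\]
For any such $z$, the function $F=1_Iz\,(u+\wt u)$ equals $u^2-\wt u^2$ on $\R^+\times(0,t_1)$. So $d$ and $KF$ are both solutions on $(0,t_1)$ with zero data and forcing $F$. By Lemma~\ref{linuniq}, $KF=d$ on $\R^+\times I$. Hence, by \eqref{eq:uniform} and \eqref{eq:cut},
\[
\mu\le\|KF\|_X\le C|I|^\theta\|u+\wt u\|_X\|z\|_X.
\]
If $C|I|^\theta\|u+\wt u\|_X\le\frac12$, taking the infimum over $z$ gives $\mu=0$, so that $d=0$ on $\R^+\times I$. The permitted length of $I$ does not depend on $t_0$, and finitely many steps exhaust $(0,T)$. This completes the proof of Theorem~\ref{main}. \qed

\section{Proofs of Estimates}\label{proofs}

Each $C^0_x$ or $C^0_t$ bound below is obtained from a majorant on the Fourier side that does not depend on $x$ or $t$, respectively. Continuity then follows by dominated convergence.

\subsection{Proof of Lemma \ref{trace}: Traces}
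By Cauchy--Schwarz in $\xi$, the estimates \eqref{eq:trace} and \eqref{eq:embed} hold provided that
\[
\int\frac{\kappa^{2s+1}\,d\xi}{(\Lambda/\lb\xi\rb)^{(2s-1)_+}\lb\xi\rb^{2s}M^{2\beta}}\qquad\text{and}\qquad\int\frac{d\xi}{\lb\xi\rb^{2s}M^{2b}}
\]
are bounded uniformly in $\tau$. By \eqref{eq:weights}, the first integrand is at most
\[
\lb\xi\rb(\Lambda/\lb\xi\rb)^{\min\{2s+1,2\}}M^{-2\beta}\le\lb\xi\rb^{-1}\Lambda^2M^{-2\beta}\lesssim\lb\xi\rb M^{-2\beta}+\lb\xi\rb^{-1}M^{1-2\beta}.
\]
Both integrals are therefore bounded by Lemma~\ref{calc}(i).

For $w=\eta e^{\pm it\phi(D)}w_0$ we have $|\wh w|=|\wh\eta(\tau\mp\phi(\xi))\,\wh w_0(\xi)|\lesssim_n M^{-n}|\wh w_0(\xi)|$ for every $n$. This gives the bounds in $X^{s,\frac12}$ and $C^0_tH^s_x$. By \eqref{eq:weights}, $\Lambda/\lb\xi\rb$ and $|\xi|/\kappa$ are $O(M^{1/2})$. Applying \eqref{eq:trace} to $\wh w$ and to $(\xi/\kappa)\wh w$ bounds $(w,w_x)$ in $C^0_x\cH^s$. \qed

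\subsection{Proof of Lemma \ref{bdry}: The Boundary Operator}
From \eqref{eq:S},
\[
\|\kappa^{s+\frac12}A\|_{L^2_\tau}+\|\kappa^{s+\frac12}B\|_{L^2_\tau}\lesssim\|k\|_{\cH^s}.
\]
The substitution $\tau=-\phi(\xi)$ shows that the first term of $Sk$ is the free wave $e^{-it\phi(D)}w_0$, where $\wh w_0(\xi)=A(-\phi(\xi))\phi'(\xi)$. It also shows that $\|w_0\|_{H^s}\approx\|\kappa^{s+\frac12}A\|_{L^2}$. So this term is covered by \eqref{eq:free}.

Call the second term $E$. Since $\psi$ and $\psi'$ are bounded, $(E,E_x)$ is bounded in $C^0_x\cH^s$. For the other two norms we use $\wh E=B(\tau)\lb\omega\rb^{-1}\wh\psi(\xi/\lb\omega\rb)$. Put $\xi=\lb\omega\rb y$, so that $\lb\omega\rb|y|\le\lb\xi\rb\le\lb\omega\rb\lb y\rb$. This gives $\int\lb\xi\rb^{2p}|\wh E|^2d\xi\lesssim\kappa^{2p-1}|B|^2$ for every $p>-\frac12$, and hence
\[
\bigl\|\lb\xi\rb^p\kappa^{s+1-p}\wh E\bigr\|_{L^2}\lesssim\|k\|_{\cH^s},\qquad p>-\tfrac12 .
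\]
As $M^{1/2}\lesssim\kappa+\lb\xi\rb$, the choices $p=s$ and $p=s+1$ give the $X^{s,\frac12}$ bound. The choices $p=s\pm\epsilon$, with $0<\epsilon<s+\frac12$, give the $C^0_tH^s_x$ bound by Cauchy--Schwarz in $\tau$, because
\[
\sup_\xi\int\kappa^{-2}\min\bigl\{\kappa/\lb\xi\rb,\ \lb\xi\rb/\kappa\bigr\}^{2\epsilon}\,d\tau<\infty.
\]
The vanishing statement is proved in Section~\ref{causal}. \qed

\subsection{Proof of Lemma \ref{duhamel}: The Duhamel Term}\label{duhamelproof}
The denominator of $m$ factors as $(1+i(\tau-\phi))(1+i(\tau+\phi))$, so its modulus is comparable to $M\Lambda^2$. Thus
\begin{equation}\label{eq:m}
|m|\lesssim\frac{\xi^2}{\Lambda^2M}\le\frac1M.
\end{equation}
Let $w=\cR G$ and $\beta=1-b>\frac12$. Then $\|w\|_{X^{\sigma,\beta}}\lesssim\|G\|_{X^{\sigma,-b}}$. This controls $w$ in $X^{\sigma,\frac12}$ and, by Cauchy--Schwarz in $\tau$, in $C^0_tH^\sigma_x$. It remains to bound $(w,w_x)$ in $C^0_x\cH^\sigma$.

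If $\frac12\le\sigma\le\frac52$, apply \eqref{eq:trace} to $w$ with index $\sigma$ and to $w_x$ with index $\sigma-1$. The extra weight is at most $(\Lambda/\lb\xi\rb)^2$, and \eqref{eq:m} absorbs it.

If $\sigma<\frac12$, then \eqref{eq:trace} applies to $w$ with no extra weight. To treat $w_x$, write $w=w_1+w_2$ with $\wh w_2=\Lambda^{-2}\wh G$. In
\[
m-\Lambda^{-2}=\frac{\xi^2(\kappa^2-1)-(1+i\tau)^2}{\Lambda^2\bigl((1+i\tau)^2+\phi^2\bigr)}
\]
the numerator has modulus at most $\kappa^2\Lambda^2$. Therefore
\begin{equation}\label{eq:m1}
\frac{|\xi|}\kappa\,|m-\Lambda^{-2}|\lesssim\frac{|\xi|}{\Lambda M}\le\frac1M,
\end{equation}
and \eqref{eq:trace}, applied to $(\xi/\kappa)\wh w_1$, bounds $\partial_xw_1$ in $C^0_xH_t^{\frac{2\sigma-1}4}$. Finally, $(\xi^2+\kappa^2)^{-1}$ is the Fourier transform of $e^{-\kappa|x|}/(2\kappa)$, so
\[
|\cF_t\partial_xw_2(x,\tau)|\le\frac12\int e^{-\kappa|x-y|}\,|\cF_tG(y,\tau)|\,dy\le\kappa^{-1}\|G\|_{L^\infty_xL^1_t}.
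\]
This bounds $\partial_xw_2$ in $C^0_xH_t^{\frac{2\sigma-1}4}$, since $\int\lb\tau\rb^{\sigma-\frac32}d\tau<\infty$ for $\sigma<\frac12$. \qed

\subsection{Proof of Lemma \ref{bilinear}: The Bilinear Estimate}\label{bilinearproof}
Write $\zeta_j=(\xi_j,\tau_j)$, $M_j=M(\zeta_j)$ and $N=\max_j\lb\xi_j\rb$. Let $f_j=f_j(\zeta_j)\ge0$ have $L^2$ norm $1$, and let $\int_*$ denote integration over $\zeta_1+\zeta_2+\zeta_3=0$. We first prove that
\begin{equation}\label{eq:transv}
\int_*1_{\{|\xi_2|\le|\xi_1|/2\}}\,N^{4b-\frac32}\,\frac{f_1f_2f_3}{M_1^bM_2^b}\lesssim1.
\end{equation}
Fix $\zeta_3$. The condition $|\xi_2|\le|\xi_1|/2$ confines $\xi_1$ to the interval $J$ with endpoints $-2\xi_3$ and $-\frac23\xi_3$, and there $N\approx\lb\xi_3\rb$. Since $M=\min_\pm\lb\tau\pm\xi^2\rb$, Lemma~\ref{calc}(ii) gives
\[
\int_J\int_\R\frac{d\tau_1\,d\xi_1}{M_1^{2b}M_2^{2b}}\lesssim\sum_{\pm,\pm}\int_J\lb Q(\xi_1)\rb^{1-4b}\,d\xi_1,\qquad Q(\xi_1)=\tau_3\pm\xi_1^2\pm(\xi_1+\xi_3)^2.
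\]
For every choice of signs, $|\xi_1|\le|Q'|\le3|\xi_1|$ on $J$. So $Q$ is monotone on $J$, with $|Q'|\approx|\xi_3|$, and $Q(J)$ has length $O(\xi_3^2)$. The right side is therefore at most a constant times
\[
|\xi_3|^{-1}\int_{|q|\lesssim\xi_3^2}\lb q\rb^{1-4b}\,dq\lesssim\lb\xi_3\rb^{3-8b}.
\]
Thus, if $\nu$ is the weight multiplying $f_1f_2f_3$ in \eqref{eq:transv}, we have $\sup_{\zeta_3}\int\nu^2\,d\zeta_1\lesssim1$. Now \eqref{eq:transv} follows from $\int_*\nu f_1f_2f_3\le(\int_*\nu^2f_3^2)^{1/2}(\int_*f_1^2f_2^2)^{1/2}$.

By duality, the lemma amounts to
\begin{equation}\label{eq:dual}
\int_*\frac{\lb\xi_3\rb^\sigma}{\lb\xi_1\rb^s\lb\xi_2\rb^s}\,\frac{f_1f_2f_3}{M_1^bM_2^bM_3^b}\lesssim1.
\end{equation}
Since $\sigma\ge0$ and $\max\{\lb\xi_1\rb,\lb\xi_2\rb\}\approx N$, the first fraction is $\lesssim N^{\sigma-\min\{s,2s\}}\le N^{4b-\frac32}$. The largest of $|\xi_1|,|\xi_2|,|\xi_3|$ is the sum of the other two, so the smallest is at most half the largest. Hence \eqref{eq:dual} follows by adding the six versions of \eqref{eq:transv} obtained by permuting the indices. \qed

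\subsection{Proof of Theorem \ref{low}: Below $H^{-1/4}$}
Apart from Proposition~\ref{key}, Sections~\ref{local} and~\ref{uniqueness} use only $s>-\frac12$. It therefore suffices to prove \eqref{eq:Ruv} when $-\frac12<s\le-\frac14$ and $s\le\sigma<2s+\frac12$. In this range $-\frac12<\sigma<0$. Choose $b=b_0\in(\frac14,\frac12)$ with
\[
b\ge|\sigma|,\qquad \sigma-2s\le4b-\tfrac32,\qquad s+2b>\tfrac12.
\]
If we keep the factor $|\xi|/\Lambda$ that is present in both \eqref{eq:m} and \eqref{eq:m1}, the argument of Section~\ref{duhamelproof} gives
\[
\|\cR G\|_{Y^\sigma}\lesssim\bigl\||\xi|\Lambda^{-1}\lb\xi\rb^\sigma M^{-b}\wh G\bigr\|_{L^2}+\|G\|_{L^\infty_xL^1_t}.
\]
So we need \eqref{eq:dual} with the additional factor $|\xi_3|/\Lambda_3\le1$, where $\Lambda_3=\Lambda(\zeta_3)$.

Let $n=\max_j|\xi_j|$. Where $|\xi_3|\ge n/3$ we have $\lb\xi_3\rb^\sigma\approx N^\sigma$, and the argument of Section~\ref{bilinearproof} applies. Elsewhere $\xi_1$ and $\xi_2$ have opposite signs and $|\xi_3|\le\frac12\min\{|\xi_1|,|\xi_2|\}$. By symmetry we may assume there that $M_1\ge M_2$. Then
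\[
n|\xi_3|\le|\xi_1^2-\xi_2^2|\le\bigl||\tau_1|-|\tau_2|\bigr|+2M_1\le|\tau_3|+2M_1,
\]
and so $N|\xi_3|\lesssim\Lambda_3^2M_1$. Since $|\sigma|\le b<\frac12$,
\[
\frac{|\xi_3|}{\Lambda_3}\le\Bigl(\frac{\xi_3^2}{\Lambda_3^2}\Bigr)^{|\sigma|}\lesssim\Bigl(\frac{M_1|\xi_3|}N\Bigr)^{|\sigma|}\le M_1^b\,\lb\xi_3\rb^{-\sigma}N^\sigma .
\]
The integrand is thus $\lesssim N^{\sigma-2s}M_2^{-b}M_3^{-b}f_1f_2f_3$. Applying \eqref{eq:transv} to the pair $(\zeta_2,\zeta_3)$ finishes the proof. \qed

\section{Appendix}

\subsection{Causality of the Boundary Operator}\label{causal}
We prove the second assertion of Lemma~\ref{bdry}. By the first assertion and density, we may take $k_1,k_2\in C_c^\infty(0,\infty)$; the cutoff in that assertion can be any $C_c^\infty$ function of $t$. The Laplace transforms $\wt k_j(\lambda)=\int e^{-\lambda t}k_j\,dt$ are then entire and rapidly decreasing in $\Re\lambda\ge0$. For such $\lambda$, and with the principal square root, let $V(x,\lambda)$ solve
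\[
V_{xx}+\sqrt{1+2\lambda}\,V_x+\lambda V=0,\qquad V(0,\lambda)=\wt k_1(\lambda),\quad V_x(0,\lambda)=\wt k_2(\lambda).
\]
The function $V(x,\cdot)$ is holomorphic near the closed right half-plane, because the coefficients and initial values are. If $\lambda=i\tau=i\omega\lb\omega\rb$, then $\sqrt{1+2\lambda}=\lb\omega\rb+i\omega$, and the characteristic roots $z_1,z_2$ are $-i\omega$ and $-\lb\omega\rb$. Hence $V(x,i\tau)=\cF_t(Sk)(x,\tau)$ for $x>0$.

Each root satisfies $(z^2+\lambda)^2=(1+2\lambda)z^2$, that is, $\lambda^2=z^2-z^4$. So no root lies on the imaginary axis when $\Re\lambda>0$. At $\lambda=\frac12$ both roots equal $-1/\sqrt2$. By continuity, $\Re z_1,\Re z_2\le0$ throughout $\Re\lambda\ge0$. Since also $|z_1|\lesssim\lb\lambda\rb^{1/2}$, the formula
\[
V=\wt k_1e^{z_1x}+(\wt k_2-z_1\wt k_1)\int_0^xe^{z_1(x-y)+z_2y}\,dy
\]
shows that $V(x,\cdot)$ is rapidly decreasing in $\Re\lambda\ge0$ for each $x>0$. For $t<0$, closing the contour to the right gives
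\[
Sk(x,t)=\frac1{2\pi i}\int_{i\R}e^{\lambda t}V(x,\lambda)\,d\lambda=0.
\]

\subsection{Calculus Estimates}

\begin{lemma}\label{calc}
\textup{(i)} If $p\le1$, $q\ge0$ and $2q-p>1$, then $\sup_\tau\int\lb\xi\rb^pM^{-q}\,d\xi<\infty$.

\textup{(ii)} If $\frac14<b<\frac12$, then $\int\lb\tau\rb^{-2b}\lb\tau-c\rb^{-2b}\,d\tau\lesssim\lb c\rb^{1-4b}$.
\end{lemma}

\begin{proof}
(i) Let $\gamma=q+\frac{1-p}2>1$. Comparing $M$ with $\lb\xi\rb^2$, we find
\[
\lb\xi\rb^pM^{-q}\le\lb\xi\rb^{p-2q}+\lb\xi\rb M^{-\gamma}.
\]
The first term is integrable. The substitution $y=\xi^2$ on $|\xi|\ge1$ shows that the integral of the second is bounded uniformly in $\tau$.

(ii) The integral is $O(1)$ by Cauchy--Schwarz. Replacing the brackets by absolute values and rescaling shows that it is also $O(|c|^{1-4b})$.
\end{proof}

\end{document}
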